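# Multifractality and Freezing of Entangled Random Walks on Hyperbolic Groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** The moments $Z_n(q)=\sum_x\mu_n(x)^q$ of the distribution of topological classes of an $n$-step entangled random walk are studied for any irreducible finite-range walk on a non-elementary hyperbolic group. Their growth rate $\Lambda(q)$ is proved to be real analytic and strictly convex up to a freezing point $q_c$, and linear beyond it. Below $q_c$ one has $Z_n(q)\asymp n^{(1-q)/2}e^{n\Lambda(q)}$, so the Rényi entropies carry a universal correction $\frac12\log n$; the same holds for the Shannon entropy. For symmetric walks $q_c=2$, the transition is of second order, and $Z_n(q)$ is determined asymptotically above it. For the rectangular lattice of obstacles of Voituriez and Nechaev the spectrum is found explicitly for all real $q$. Their directed-path spectrum turns out to be its branch $q\le0$.

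## I. Introduction

The homotopy class of a planar trajectory that avoids a lattice of obstacles is recorded by a word in a free group. A random trajectory therefore performs a random walk on a Cayley tree. The probabilities of different classes decay at different exponential rates, and the Rényi spectrum [2] describes how these rates are distributed.

Voituriez and Nechaev [1] studied a rectangular lattice, for which the tree carries two different transition probabilities. They computed the spectrum of weighted *directed* paths, in which backtracking is forbidden, and attributed multifractality to hyperbolicity combined with broken local symmetry. For the walk itself they obtained approximate drift and return probabilities by renormalization. These two quantities are known exactly on the tree [3,4,5], where saddle-point asymptotics are also available [6]. On general hyperbolic groups, Gouëzel proved the local limit theorem for symmetric walks [7] and the analytic dependence of drift and entropy on the step distribution [8].

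Less is known about the Rényi spectrum of the walk.

- Golubeva, Pan and Tamuz [9] showed that it exists on every group, and that $\Lambda$ is linear for $q\ge2$ if the walk is symmetric. They proved analyticity away from $q=2$ for the *simple* walk on a free group. They left differentiability open in general, and conjectured continuity of the Rényi entropy rate at $q=1$ on hyperbolic groups.
- The limit $q\downarrow1$ has since been treated under the rapid decay property [10,11].
- Papageorgiou and Trojan [12] found the order of $Z_n(q)$, $q\ge1$, for *isotropic* walks on affine buildings, including homogeneous trees, by spherical harmonic analysis.
- In recent work on branching walks [13], differentiability of the spectrum still appears as a hypothesis.

Our aim is to obtain the spectrum and its finite-size corrections on every non-elementary hyperbolic group, with no isotropy and, below the freezing point, with no symmetry. The main step is to show that the Green function has no zeros in a complex neighbourhood of the physical fugacities, uniformly in the endpoint.

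Section II states the result and solves the model of [1]. Section III treats complex fugacity. Sections IV and V are devoted to the multifractal and frozen phases.

## II. Rényi spectrum of the distribution of topological classes

### A. Definitions and main result

Let $\Gamma$ be a non-elementary hyperbolic group with word length $|x|$ and spheres $S_k=\{|x|=k\}$. Let $\mu$ be a finitely supported probability measure whose support generates $\Gamma$ as a semigroup, and let $\mu_n=\mu^{*n}$. The walk is *symmetric* if $\mu(x)=\mu(x^{-1})$. Its spectral radius $\rho=\limsup\mu_n(e)^{1/n}$ is less than 1, because $\Gamma$ is nonamenable. Put $t_*=-\log\rho$ and

$$Z_n(q)=\sum_{x:\,\mu_n(x)>0}\mu_n(x)^q,\qquad \Lambda(q)=\lim_{n\to\infty}\frac1n\log Z_n(q).$$

The Rényi entropy is $H_q(n)=(1-q)^{-1}\log Z_n(q)$, and $H_1(n)$ is the Shannon entropy. We write $h_q=\lim H_q(n)/n$.

For $\operatorname{Re}t<t_*$, the Green function at fugacity $e^t$ is

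$$G_t(x,y)=\sum_{n\ge0}e^{tn}\mu_n(x^{-1}y),\qquad G_t(x)=G_t(e,x).$$

For real $t$ we define the pressure $P$, whose existence is proved in Lemma 4, by

$$W_k(q,t)=\sum_{x\in S_k}G_t(x)^q,\qquad P(q,t)=\lim_{k\to\infty}\frac1k\log W_k(q,t).$$

The letters $c,C$ denote positive constants, and $A\asymp B$ means $cB\le A\le CB$.

**Theorem.** *There is $q_c\in(1,\infty]$ with the following properties.*

*(i) For $0<q<q_c$, the function $P(q,\cdot)$ has a unique zero $t_q<t_*$, and $\Lambda(q)=-qt_q$. On this interval $\Lambda$ is real analytic, $\Lambda''>0$, and*

$$Z_n(q)\asymp n^{(1-q)/2}e^{n\Lambda(q)}.\tag{1}$$

*For all these $q$, including $q=1$,*

$$H_q(n)=nh_q+\tfrac12\log n+O(1).\tag{2}$$

*(ii) For $q\ge q_c$, $\Lambda(q)=q\log\rho$.*

*(iii) If $\mu$ is symmetric, then $q_c=2$ and*

$$\Lambda(q)-q\log\rho\asymp(2-q)^2\qquad(1\le q<2).\tag{3}$$

*Thus $\Lambda$ is $C^1$ on $(0,\infty)$ but not twice differentiable at 2. Moreover $Z_n(2)\asymp n^{-3/2}\rho^{2n}$, and for $q>2$*

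$$Z_n(q)\sim C_q\,n^{-3q/2}\rho^{qn},\tag{4}$$

*where $C_q\in(0,\infty)$ may depend on the parity of $n$.*

The singularity spectrum follows in the usual way. Fix $0<q<q_c$ and put $\alpha=-\Lambda'(q)$. By the exponential Chebyshev inequality, $-n^{-1}\log\mu_n(x)$ concentrates at $\alpha$ under the probability $\mu_n^q/Z_n(q)$. Hence the number of classes with $|n^{-1}\log\mu_n(x)+\alpha|<\varepsilon$ is

$$\exp\{n[f(\alpha)+O(\varepsilon)]+o(n)\},\qquad f(\alpha)=q\alpha+\Lambda(q).$$

Since $\Lambda''>0$, the exponents $\alpha$ fill a nondegenerate interval on which $f$ is analytic and strictly concave.

### B. Exact spectrum on the nonsymmetric Cayley tree

In the model of [1], $\Gamma$ is free on $\gamma_1,\gamma_2$ and $\mu(\gamma_i^{\pm1})=p_i$, with $2p_1+2p_2=1$. The ratio $\beta=p_1/p_2$ represents the squared aspect ratio of the lattice cell.

On a tree, $G_t(x)/G_t(e)$ is the product of first-passage weights $F_1,F_2$ over the letters of $x$. Put $w=e^{-t}/G_t(e)$. Decomposition by the first step gives the classical relations [3,4]

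$$p_iF_i^2+wF_i=p_i,\qquad e^{-t}=w+2p_1F_1+2p_2F_2.$$

The sum $W_k$ is generated by the matrix $\begin{pmatrix}u&2u\\2v&v\end{pmatrix}$ with $u=F_1^q$, $v=F_2^q$. Its Perron root equals 1 exactly when $u+v+3uv=1$. Writing $F_i=e^{-\omega_i}$, the Theorem gives, for $0<q<2$,

$$\Lambda(q)=q\log\big(2p_1\cosh\omega_1+2p_2\cosh\omega_2-w\big),\tag{5}$$

where $w,\omega_1,\omega_2>0$ are uniquely determined by

$$w=2p_1\sinh\omega_1=2p_2\sinh\omega_2,\qquad \tanh\frac{q\omega_1}2+\tanh\frac{q\omega_2}2=1.$$

For $q\ge2$, $\Lambda(q)=q\log\rho$.

The directed paths of [1] are the terms of $Z_n(q)$ with $|x|=n$. Their growth rate is the logarithm of the Perron root for $u=p_1^q$, $v=p_2^q$:

$$\Lambda_{\rm dir}(q)=q\log p_2+\log\frac{1+\beta^q+\sqrt{(1+\beta^q)^2+12\beta^q}}2 .$$

The exponent computed in [1] is $\tau(q)=[q\Lambda_{\rm dir}(1)-\Lambda_{\rm dir}(q)]/\log3$.

**For $q\le0$ one has $\Lambda=\Lambda_{\rm dir}$.** Let $|x|=n-2j$, and let $\gamma$ be the last letter of $x$ (any fixed letter if $x=e$). The trajectory that spells $x\gamma^j\gamma^{-j}$ shows that $\mu_n(x)\ge\mu_n(x\gamma^{2j})$. For fixed $j$ the map $x\mapsto x\gamma^{2j}$ is an injection into $S_n$. So $Z_n(q)$ is at most $n+1$ times its directed part.

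For $0<q<2$, the inequality $F_i>e^tp_i$ gives $0=P(q,t_q)>qt_q+\Lambda_{\rm dir}(q)$, that is, $\Lambda>\Lambda_{\rm dir}$. The spectrum therefore has exactly two singular points, $q=0$ and $q=2$.

## III. Green function at complex fugacity

### A. Elementary bounds

Let $D$ be the maximal length of a step. The weight of an $n$-step path is $e^{tn}$ times its probability, so $G_t(x,y)$ is the total weight of the paths from $x$ to $y$. In this section $J$ is an arbitrary compact interval in $(-\infty,t_*)$, and constants are uniform over $J$. We write $g_t=\log G_t$ and use primes for derivatives in $t$.

Attaching fixed paths at the two ends gives the Harnack inequality, for $t\in J$:

$$|g_t(axb)-g_t(x)|\le C(|a|+|b|).\tag{6}$$

In particular $|g_t(x)|\le C(1+|x|)$. Appending one fixed step gives

$$Z_{n+1}(q)\ge cZ_n(q)\qquad(q>0).\tag{7}$$

For real $t$, a *bridge* from $x$ to $y$ is a random path with probability equal to its weight divided by $G_t(x,y)$. Given its past and its current position $u$, a bridge continues along a prescribed path from $u$ to $u'$ with probability

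$$(\text{weight of that path})\times G_t(u',y)/G_t(u,y).\tag{8}$$

### B. Decay of the cross-ratio

For a geodesic $x_0,\dots,x_k$ with $k\ge2$, put

$$\Delta_t=G_t(x_0,x_k)G_t(x_1,x_{k-1})-G_t(x_0,x_{k-1})G_t(x_1,x_k).$$

For real $t$, its exponential smallness is a strong Ancona inequality [7,14,17]. We need a bound for complex $t$, and obtain it from loop-erased walks.

**Lemma 1.** *There are $C_1,\theta>0$ such that, whenever $s=\operatorname{Re}t\in J$,*

$$|\Delta_t|\le C_1e^{-\theta k}\,G_s(x_0,x_{k-1})G_s(x_1,x_k).$$

*Proof.* By (6) we may assume that $k$ is large. Let ${\rm LE}(\pi)$ be the chronological loop erasure of a path $\pi$.

Fomin's identity [18, Theorem 6.1], valid on any weighted directed graph, expresses $\Delta_t$ as a signed sum of the weights of pairs $(\pi,\pi')$. Here $\pi$ starts at $x_0$, $\pi'$ starts at $x_1$, they end at $x_k,x_{k-1}$ in one order or the other, and

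$$\pi'\cap{\rm LE}(\pi)=\emptyset.\tag{9}$$

Taking absolute values replaces $t$ by $s$. By (6), it remains to show that two independent bridges at parameter $s$ satisfy (9) with probability at most $Ce^{-\theta k}$.

*Bridges are short.* Fix a small $\varepsilon>0$. Either bridge has more than $Bk$ steps with probability at most

$$e^{-\varepsilon Bk}\,G_{s+\varepsilon}/G_s\le e^{-\varepsilon Bk}C^{k}.$$

Choose $B$ so that this is at most $e^{-k}$.

*Short paths follow the geodesic.* We claim that, for some $K$, any path of at most $Bk$ steps from $\{x_0,x_1\}$ to $\{x_{k-1},x_k\}$ comes within distance $K$ of all but $k/4$ of the $x_i$.

Let $\bar u$ denote a vertex of the geodesic nearest to $u$. By tree approximation [19] there is $\kappa$ such that ${\rm dist}(\bar u,\bar v)>\kappa$ implies

$${\rm dist}(u,v)\ge{\rm dist}(u,\bar u)+{\rm dist}(\bar u,\bar v)-\kappa .$$

Cut the path into blocks of $M=\lceil8B(\kappa+1)\rceil$ steps, the last one possibly shorter. A block from $u$ to $v$ defines an interval $[\bar u,\bar v]$, and these intervals cover $x_1,\dots,x_{k-1}$. An interval longer than $\kappa$ lies within distance $K=MD+\kappa$ of $u$. The remaining intervals contain at most $(\kappa+1)(Bk/M+1)\le k/4-2$ vertices in total. This proves the claim.

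*Intersection is likely.* Condition on $\pi$, with at most $Bk$ steps. The claim applies to ${\rm LE}(\pi)$. If $\pi'$ also has at most $Bk$ steps, then at least $k/2$ of the $x_i$ are within $K$ of both paths. Hence $\pi'$ visits at least $k/(4K+2)$ distinct vertices in the $2K$-neighbourhood of ${\rm LE}(\pi)$.

From each vertex of this neighbourhood, some path of at most $L=L(K)$ steps leads to ${\rm LE}(\pi)$. By (6) and (8), $\pi'$ follows it with conditional probability at least $c>0$. Test $\pi'$ at its first visit to the neighbourhood, then at its first visit more than $L$ steps later, and so on. A short $\pi'$ undergoes at least $c'k$ tests. The probability of undergoing that many without hitting ${\rm LE}(\pi)$ is at most $(1-c)^{c'k-1}$. ∎

### C. Absence of zeros

For geodesic words define $\Phi_t(\emptyset)=g_t(e)$, $\Phi_t(s_1)=g_t(s_1)-g_t(e)$ and, for $k\ge2$,

$$\Phi_t(s_1\dots s_k)=g_t(s_1\dots s_k)+g_t(s_2\dots s_{k-1})-g_t(s_1\dots s_{k-1})-g_t(s_2\dots s_k).$$

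Telescoping gives

$$g_t(s_1\dots s_k)=\Phi_t(\emptyset)+\sum_{1\le i\le j\le k}\Phi_t(s_i\dots s_j).\tag{10}$$

Thus $-g_t$ is the energy of a one-dimensional chain of letters with interaction $-\Phi_t$.

**Lemma 2.** *There is $\eta>0$ such that no $G_t(x)$ vanishes on $U=\{\operatorname{Re}t\in J,\ |\operatorname{Im}t|<\eta\}$. The functions $g_t(x)$ extend holomorphically to $U$, and for all geodesic words $w$ and all $t\in U$,*

$$|\Phi_t(w)|\le Ce^{-\theta|w|/2}.\tag{11}$$

*Proof.* Write $s=\operatorname{Re}t$. Choose $k_0\ge2$ such that

$$C_1e^{-\theta k_0/2}\le\tfrac12,\qquad\sum_{j>k_0}4C_1e^{-\theta j/2}\le\theta/8 .$$

There are finitely many words of length at most $k_0$. So we can choose $\eta$ such that their Green functions do not vanish on $U$, and

$$\sum_{j=0}^{k_0}\max_{|w|=j}|\Phi_t(w)-\Phi_s(w)|\le\theta/8 .$$

We prove by induction on $k=|x|$ that $G_t(x)\neq0$ on $U$ and

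$$|g_t(x)-g_s(x)|\le\theta(k+1)/4.\tag{12}$$

For $k\le k_0$ this follows from (10), since a word has at most $k+1$ subwords of each length.

Let $k>k_0$, and let $w$ be a geodesic word for $x$, with vertices $x_0,\dots,x_k$. Lemma 1, together with (12) at length $k-1$, gives

$$\left|\frac{G_t(x_0,x_k)G_t(x_1,x_{k-1})}{G_t(x_0,x_{k-1})G_t(x_1,x_k)}-1\right|\le C_1e^{-\theta k}e^{\theta k/2}\le\frac12 .$$

Hence $G_t(x)\ne0$. By continuity from the real axis, $\Phi_t(w)$ is the principal logarithm of this ratio, so $|\Phi_t(w)|\le2C_1e^{-\theta k/2}$ throughout $U$. Inserting these bounds in (10) gives (12) at length $k$. ∎

Two consequences will be used. Since $J$ is arbitrary, Cauchy's estimates show that each $t$-derivative of $g_t(x)$ is $O(1+|x|)$ on a complex neighbourhood of $J$. Also, (10) and (11) contain Ancona's inequality: for real $t$ and for $u$ on a geodesic from $x$ to $y$,

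$$g_t(x,y)=g_t(x,u)+g_t(u,y)+O(1).\tag{13}$$

### D. Duration of a bridge

Let $d=\gcd\{n:\mu_n(e)>0\}$. The times at which a given $x$ can be reached lie in one residue class modulo $d$, which we call the class of $x$.

**Lemma 3.** *For $t\in J$ one has $g_t''(x)\ge c|x|$ and*

$$\mu_n(x)\le C(1+|x|)^{-1/2}e^{-nt}G_t(x).\tag{14}$$

*For each fixed $A$, the reverse inequality holds with a positive constant whenever $|x|$ is large, $n$ is in the class of $x$, and $|n-g_t'(x)|\le A|x|^{1/2}$.*

*Proof.* Take $\ell\ge1$ with $a=\mu_\ell(e)>0$, and write $\mu_\ell=a\delta_e+\nu$. Since $a\le\rho^\ell$, we have $ae^{\ell t}<1$. With $z=e^{t+i\tau}$, resummation gives

$$G_{t+i\tau}(x)=\sum_{j=0}^{\ell-1}\sum_{m\ge0}\frac{z^{j+\ell m}}{(1-az^\ell)^{m+1}}\,(\mu_j*\nu^{*m})(x).$$

Only terms with $m+1\ge|x|/(\ell D)$ are nonzero. Comparing them with the same terms at $\tau=0$, we get

$$\frac{|G_{t+i\tau}(x)|}{G_t(x)}\le\left(\frac{1-ae^{\ell t}}{|1-az^\ell|}\right)^{|x|/(\ell D)}\le e^{-c|x|(1-\cos\ell\tau)}.$$

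Using two values of $\ell$ with greatest common divisor $d$ yields

$$|G_{t+i\tau}(x)|\le e^{-c|x|\tau^2}G_t(x)\qquad(|\tau|\le\pi/d).\tag{15}$$

Expansion at $\tau=0$ gives the bound on $g_t''$. For $n$ in the class of $x$,

$$\frac{e^{nt}\mu_n(x)}{G_t(x)}=\frac d{2\pi}\int_{-\pi/d}^{\pi/d}e^{-in\tau}\,\frac{G_{t+i\tau}(x)}{G_t(x)}\,d\tau,$$

and (14) follows from (15).

By Lemma 2, the ratio under the integral equals $\exp(ig_t'\tau-g_t''\tau^2/2+O(|x||\tau|^3))$ for small $\tau$, with $g_t''\asymp|x|$. Rescale $\tau$ by $|x|^{-1/2}$ and use (15) for domination. The right-hand side becomes

$$d\,(2\pi g_t'')^{-1/2}\exp\!\big(-(n-g_t')^2/(2g_t'')\big)+o(|x|^{-1/2}),$$

uniformly in $n$. This gives the lower bound. ∎

## IV. The multifractal phase

### A. Analyticity of the pressure

Thermodynamic formalism was applied to Green functions on hyperbolic groups in [7,14]. Purely exponential growth of $W_k(1,t)$ appears in [15], and analyticity in $q$ for a fixed Green metric in [16]. We need joint analyticity in $q$ and $t$.

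**Lemma 4.** *The function $P$ is real analytic on $\mathbb R\times(-\infty,t_*)$, and $W_k(q,t)\asymp e^{kP(q,t)}$ locally uniformly in $(q,t)$.*

*Proof.* By Cannon's theorem [19,20], there is a finite directed graph with edges labelled by generators, whose paths from an initial state spell exactly one geodesic word for each element of $\Gamma$. We may assume that all states are reachable. By Coornaert's theorem [21], $|S_k|\asymp V^k$ with $V>1$.

Choose a strongly connected component $\mathcal C$ of spectral radius $V$. Let $Y_k\subset S_k$ be the set of elements spelled by $k$-step paths in $\mathcal C$, and let $Y=\bigcup_kY_k$. Each element of $Y_k$ comes from boundedly many paths, so $|Y_k|\ge cV^k$.

We first show that, for some $b$,

$$\text{every }x\in\Gamma\text{ equals }aya'\text{ with }y\in Y\text{ and }|a|,|a'|\le b.\tag{16}$$

This property goes back to growth quasi-tightness [22,23]; we include a proof. By [7, Lemma 2.4], there is $c_0$ such that for any $y,y'$ some $a$ with $|a|\le c_0$ satisfies $|yay'|\ge|y|+|y'|$.

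Fix $x\ne e$. For $z\in Y_k$ and $0\le j\le k$, cut a chosen $\mathcal C$-word for $z$ after $j$ letters, so that $z=yy'$. Two applications of that lemma produce

$$\hat z=yaxa'y',\qquad k+|x|\le|\hat z|\le k+|x|+2c_0 .$$

The broken geodesic through $e,\,y,\,yax,\,\hat z$ has length at most $|\hat z|+2c_0$. By hyperbolicity, $y$ and $yax$ lie within a constant $c_1$ of the points numbered $j$ and $j+|x|$ on a geodesic $[e,\hat z]$. In particular, $(\hat z,j)$ determines $z$ up to boundedly many choices.

Suppose that the same $\hat z$ also arises from $(z_1,j_1)$ with $j_1\ge j+|x|$. The first $j_1$ letters of $z_1$ then follow $[e,\hat z]$ within a constant $c_2$. Its letters numbered $j+1,\dots,j+|x|$ form an element of $Y$, and this gives (16) for $x$ with $b=c_0+c_1+c_2$. This value of $b$ does not depend on $x$.

So if (16) failed for $x$, each $\hat z$ would arise from at most $|x|$ values of $j$. We would get $(k+1)|Y_k|\le C|x|V^{k+|x|}$, which is false for large $k$. This proves (16).

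On the shift space of infinite paths in $\mathcal C$, with labels $s_1s_2\dots$, define

$$\varphi_t=\sum_{j\ge1}\Phi_t(s_1\dots s_j).$$

By (11), this series converges uniformly on $U$ in a Hölder norm of small exponent. Thus $t\mapsto\varphi_t$ is holomorphic with values in that Hölder space. By (10) and (11), the $k$-th Birkhoff sum of $\varphi_t$ is $g_t(s_1\dots s_k)+O(1)$.

For an irreducible subshift of finite type, Ruelle's theorem [24] says that the pressure is a real analytic function of a Hölder potential. It also says that the partition sums over $k$-step paths are $\asymp e^{k\cdot\text{pressure}}$, uniformly on bounded sets of potentials. Applied to $q\varphi_t$, it gives

$$\sum_{y\in Y_k}G_t(y)^q\asymp e^{kP_{\mathcal C}(q,t)}$$

with $P_{\mathcal C}$ analytic. This sum is at most $W_k$. Conversely, (6) and (16) bound $W_k$ by a constant times the corresponding sums over $Y_j$ with $|j-k|\le2b$. Hence $W_k\asymp e^{kP_{\mathcal C}}$ and $P=P_{\mathcal C}$. ∎

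### B. The freezing point

A path to $x$ has at least $|x|/D$ steps, so $\partial_tP\ge q/D$ for $q>0$. Moreover, $P$ is convex in $q$ and $P(0,t)=\log V>0$. Monotonicity of $\ell^q$ norms shows that $P(q,t)/q$ is nonincreasing in $q>0$. These facts imply

$$P(q,t)=0,\ q>0\quad\Longrightarrow\quad\partial_qP(q,t)<0.\tag{17}$$

Indeed, otherwise $P(\cdot,t)$ would be both nonnegative and nonpositive on $[q,\infty)$. It would then vanish identically by analyticity, contradicting $P(0,t)>0$.

The set of $q>0$ for which $P(q,t)>0$ for some $t<t_*$ is therefore an open interval $(0,q_c)$. The sum $\sum_xG_t(x)=\sum_ne^{nt}$ converges exactly for $t<0$, so $P(1,0)=0$ and $q_c>1$. On $(0,q_c)$ the zero $t_q$ is unique. It is analytic by the implicit function theorem, and $dt_q/dq>0$ by (17).

If $q\ge q_c$, then $P(q,t)<0$ for every $t<t_*$. Hence

$$Z_n(q)\le e^{-qnt}\sum_xG_t(x)^q\le C(t)\,e^{-qnt}.$$

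Letting $t\uparrow t_*$ gives the upper bound in (ii). The lower bound follows from $Z_n(q)\ge\mu_n(e)^q$ along multiples of $d$, together with (7).

### C. Finite-size behaviour of the moments

Fix $0<q<q_c$, and put $t=t_q$ and $m=\partial_tP(q,t)/q>0$. For small $u$,

$$P(q,t+u)\le qmu+Cu^2.\tag{18}$$

*Upper bound.* Apply (14) at $t+u$ and use Lemma 4:

$$\sum_{x\in S_k}\mu_n(x)^q\le C(1+k)^{-q/2}e^{-qnt}\exp\{-qu(n-km)+Cku^2\}.$$

Only $k\le Dn$ contributes. Taking $u=\varepsilon(n-km)/n$, with $\varepsilon$ small and fixed, gives

$$\sum_{x\in S_k}\mu_n(x)^q\le C(1+k)^{-q/2}e^{-qnt}e^{-c(n-km)^2/n}.\tag{19}$$

Summation over $k$ yields $Z_n(q)\le Cn^{(1-q)/2}e^{-qnt}$.

*Lower bound.* Here $W_k(q,t)\asymp1$. Let $\langle\cdot\rangle_k$ denote the average over $S_k$ with weights proportional to $G_t(x)^q$. Convexity of $g_t$ in $t$ and (18) give

$$\big\langle e^{qu(g_t'-km)}\big\rangle_k\le e^{-qukm}\,\frac{W_k(q,t+u)}{W_k(q,t)}\le Ce^{Cku^2}.$$

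Take $u=\pm k^{-1/2}$. For a large fixed $A$, at least half of the weight on $S_k$ is then carried by points with $|g_t'(x)-km|\le A\sqrt k$.

Let $|km-n|\le\sqrt n$. For each such point, choose $n_x\in(n-d,n]$ in its class. Lemma 3 gives $\mu_{n_x}(x)\ge cn^{-1/2}e^{-nt}G_t(x)$. The number of admissible $k$ is of order $\sqrt n$, so

$$\sum_{j=0}^{d-1}Z_{n-j}(q)\ge c\,n^{(1-q)/2}e^{-qnt}.$$

By (7), the left side is at most $CZ_n(q)$. This proves $\Lambda(q)=-qt_q$, the estimate (1), and (2) for $q\ne1$.

### D. Strict convexity

Put $\tilde P(q,s)=P(q,s/q)$. At $t=s/q$, the second derivative of $q\,g_{s/q}(x)$ in a direction $(a,b)$ is $(b-at)^2g_t''(x)/q$.

The second derivative of the logarithm of a sum of exponentials is at least the weighted average of the second derivatives of the exponents. We apply this to $k^{-1}\log W_k(q,s/q)$, use $g_t''(x)\ge c|x|$, and let $k\to\infty$. The inequality passes to the locally uniform limit, giving

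$$\operatorname{Hess}\tilde P\,[a,b]\ge c\,(b-at)^2/q .$$

Now differentiate $\tilde P(q,-\Lambda(q))=0$ twice. Since $-\Lambda'-t_q=q\,dt_q/dq$, we obtain

$$\partial_s\tilde P\cdot\Lambda''=\operatorname{Hess}\tilde P\,[1,-\Lambda']\ge c\,q\,(dt_q/dq)^2>0 .$$

As $\partial_s\tilde P=\partial_tP/q>0$, this proves $\Lambda''>0$.

### E. The Shannon entropy

Let $X_n$ be the walk and put $Q_n=\mu_n/G_0$. Then

$$H_1(n)=-\mathbb E\,g_0(X_n)-\mathbb E\log Q_n(X_n).$$

Consider the second term. By (14), it is at least $\frac12\mathbb E\log(1+|X_n|)-C$, and by (19) at $q=1$ this is at least $\frac12\log n-C$. By Jensen's inequality it is at most $2\log\mathbb E\,Q_n(X_n)^{-1/2}$. Cauchy–Schwarz on each sphere and (19) give

$$\mathbb E\,Q_n(X_n)^{-1/2}=\sum_x\big(\mu_n(x)G_0(x)\big)^{1/2}\le\sum_k\big(\mu_n(S_k)W_k(1,0)\big)^{1/2}\le Cn^{1/4}.$$

So the second term equals $\frac12\log n+O(1)$.

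For the first term, put $\delta(x,y)=|x|+|y|-|xy|$. A geodesic $[e,xy]$ passes within $\delta(x,y)/2+C$ of $x$. Hence (6) and (13) give

$$|g_0(xy)-g_0(x)-g_0(y)|\le C\big(1+\delta(x,y)\big).$$

The deviation inequality of Mathieu and Sisto [25] implies that $\mathbb E\,\delta(X_n,X_n^{-1}X_{n+n'})$ is bounded uniformly in $n,n'$. The sequence $-\mathbb E\,g_0(X_n)$ is thus additive up to a bounded error, so it equals $nh+O(1)$ for some $h$. Necessarily $h=h_1$, which completes the proof of (i).

Derivatives of convex functions converge at points where the limit is differentiable, so $h_1=-\Lambda'(1)$. Thus $h_q$ is analytic across $q=1$.

## V. The frozen phase of symmetric walks

Let $\mu$ be symmetric. Then $G_{t_*}$ is finite, and (6) holds uniformly on $[0,t_*]$. We use four known results.

- **(a)** The cross-ratio in Lemma 2 differs from 1 by at most $Ce^{-ck}$, uniformly for real $t\in[0,t_*]$ [7, Theorem 2.9].
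- **(b)** For $0\le t<t_*$, $\sum_xG_t(x)^2=\sum_n(n+1)e^{tn}\mu_n(e)\asymp(t_*-t)^{-1/2}$ [7, Theorem 3.1].
- **(c)** $\mu_n(x)\sim C(x)\rho^nn^{-3/2}$ with $C(x)>0$, as $n\to\infty$ in the class of $x$ [7, Theorem 1.1]. Here $d\le2$.
- **(d)** If $\psi$ is supported on $S_k$, then $\|\psi*f\|_2\le C(1+k)^C\|\psi\|_2\|f\|_2$ (rapid decay [26]).

### A. Order of the transition

By (a) and (6), the interaction $\Phi_t$ decays exponentially, uniformly for $t\in[0,t_*]$. So (13) and the estimate $W_k\asymp e^{kP}$ hold uniformly on this interval. In particular $P$ is continuous up to $t_*$. The proof of Lemma 4 also shows that $P(\cdot,t_*)$ is analytic, so (17) holds at $t_*$.

Since $\sum_xG_t(x)^2\asymp\sum_ke^{kP(2,t)}$, fact (b) gives

$$-P(2,t)\asymp(t_*-t)^{1/2}\qquad(0\le t\le t_*).\tag{20}$$

Thus $P(2,t_*)=0$, and $P(3,t_*)<0$ by (17). Using $G_t(x)^3\le W_{|x|}(3,t_*)$ and (6), we obtain

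$$e^{-C(1+|x|)}\le G_t(x)\le Ce^{-c|x|}\qquad(0\le t\le t_*).\tag{21}$$

It follows that $P(q,t)-P(2,t)\asymp2-q$ for $0<q<2$. Hence $P(q,t_*)>0$ for these $q$, and $q_c=2$.

For $1\le q<2$ we have $t_q\ge t_1=0$. The equation $P(q,t_q)=0$ and (20) then give $t_*-t_q\asymp(2-q)^2$, which is (3). Finally, $Z_n(2)=\mu_{2n}(e)$ is given by (c).

### B. Localization for $q>2$

Put $u_n=\rho^{-n}\mu_n$. Then $u_n(x)=\langle\delta_x,T^n\delta_e\rangle$, where $T$ is a self-adjoint operator of norm 1 on $\ell^2(\Gamma)$ that commutes with left translations. Let $n$ be even and large. We bound $u_n$ on spheres in two ways.

*An $\ell^2$ bound.* Let $\psi=u_n\mathbf 1_{S_k}$. By symmetry and (d),

$$\|\psi\|_2^2=\langle\psi*u_{n/2},u_{n/2}\rangle\le C(1+k)^C\|\psi\|_2\,u_n(e).$$

With (c), this gives

$$\sum_{x\in S_k}\big(n^{3/2}u_n(x)\big)^2\le C(1+k)^C.\tag{22}$$

*A pointwise bound.* The operator $T^n(1-T^2)$ is positive, and $\lambda^n(1-\lambda^2)\le Cn^{-1}\lambda^{2\lfloor n/4\rfloor}$ on $[-1,1]$. Therefore

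$$|u_n(x)-u_{n+2}(x)|\le u_n(e)-u_{n+2}(e)\le Cn^{-5/2}.\tag{23}$$

Next we use the tripod estimate of [7,14]. For every $y$, some vertex $v$ on a fixed geodesic $[e,x]$ is within bounded distance of both $[e,y]$ and $[y,x]$. By (6), (13) and symmetry,

$$G_t(e,y)G_t(y,x)\le CG_t(x)G_t(v,y)^2.$$

Take $t=t_*-1/n$, sum over $y$ and $v$, and use (b) and (21). For some $c>0$,

$$\sum_{l=n}^{3n}u_l(x)\le\frac Cn\sum_l(l+1)e^{tl}\mu_l(x)=\frac Cn\sum_yG_t(e,y)G_t(y,x)\le Cn^{-1/2}e^{-2c|x|}.$$

For $1\le j\le n$, compare $u_n(x)$ with the average of $u_n(x),u_{n+2}(x),\dots,u_{n+2j-2}(x)$ by means of (23):

$$n^{3/2}u_n(x)\le C\Big(\frac nj\,e^{-2c|x|}+\frac{j-1}n\Big).$$

The choice $j=\lceil ne^{-c|x|}\rceil$ gives

$$n^{3/2}u_n(x)\le Ce^{-c|x|}.\tag{24}$$

For odd $n$, $u_n$ is a fixed finite combination of translates of $u_{n-1}$, so (22) and (24) hold as well. Combining them, for $q>2$,

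$$\sum_{x\in S_k}\big(n^{3/2}u_n(x)\big)^q\le C(1+k)^Ce^{-c(q-2)k},$$

uniformly in large $n$. The right side is summable in $k$. Dominated convergence and (c) give (4), with $C_q=\sum_xC(x)^q$, the sum running over those $x$ whose class contains $n$. This completes the proof of the Theorem. ∎

## VI. Discussion

1. Two ingredients of multifractality were proposed in [1]: hyperbolicity and broken local symmetry. For the distribution of the walk, the first is sufficient. The proof of $\Lambda''>0$ uses the fluctuating duration of a bridge, $g_t''(x)\ge c|x|$, which directed paths do not have. Already at $\beta=1$, where $\Lambda_{\rm dir}$ is linear, (5) reduces to $\Lambda(q)=q\log[(3^{1/q}+3^{1-1/q})/4]$, the case solved in [9].

2. The two phases differ geometrically. For $q<q_c$, (1) and (19) show that the moment is carried by primitive paths of length $n/m+O(\sqrt n)$. For a symmetric walk and $q>2$, the measure $\mu_n^q/Z_n(q)$ converges, along each parity, to a fixed distribution proportional to $C(x)^q$. Only boundedly entangled trajectories then matter. The exponents $(1-q)/2$, $-3/2$ and $-3q/2$, found for isotropic walks on trees in [12], thus hold for all the symmetric walks considered here.

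3. For these walks on hyperbolic groups, the Theorem strengthens the continuity at $q=1$ conjectured in [9] to analyticity. It answers the differentiability question of [9] in the symmetric case. Since $q_c>1$, it also verifies the differentiability hypothesis in Theorems 1.1(2) and 1.2(2) of [13], with or without symmetry.

4. Without symmetry there may be no freezing. On the free group take $\mu(\gamma_1)=1-3\varepsilon$, and give each of the other three letters mass $\varepsilon$. At least half of the steps of a closed path differ from $\gamma_1$, so $\rho\le2\sqrt{3\varepsilon}$. On the other hand $\Lambda(q)\ge q\log(1-3\varepsilon)$, so $q_c=\infty$ for small $\varepsilon$. We have not determined the order of the transition for nonsymmetric walks with finite $q_c$. The continuous model of [1], with point obstacles, also lies outside the finite-range setting treated here.
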